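# Sharp local energy decay for degenerate trapping without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booth, Christianson, Metcalfe and Perry proved integrated local energy decay, with a sharp loss of $\frac{m-1}{2(m+1)}$ derivatives, on one explicit family of spherically symmetric manifolds. We prove this estimate under a one-sided curvature bound near the trapped set. No symmetry or smallness is needed, and the trapped set may have any codimension. We also prove it outside two convex obstacles that are degenerate at their closest points. For exponentially flat trapping we find the sharp loss, which can exceed half a derivative.

## 1. Introduction

### 1.1. Known results

Let $m\ge2$ and give $\mathbb R\times\mathbb S^2$ the metric
$$dx^2+(1+x^{2m})^{1/m}d\sigma^2. \tag{1.1}$$
The main theorem of Booth, Christianson, Metcalfe and Perry [BCMP, Theorem 1.2] says that solutions of the wave equation satisfy
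$$\|u\|_{LE^1}^2\lesssim E\big[\langle D_\omega\rangle^{\frac{m-1}{2(m+1)}}u\big], \tag{1.2}$$
where $D_\omega$ is the angular derivative. They show that the exponent is sharp. They also prove lossless estimates in which the energy density carries the weight $|x|^{2m}$ or, in dual form, $|x|^{m-1+\epsilon}$.

The best related results that I know are the following.

- Christianson and Wunsch [CW] proved the sharp cut-off resolvent bound $O(\lambda^{-2/(m+1)})$ on the corresponding surfaces of revolution. Inflection points on warped and multi-warped products are treated in [CMe, CN].
- Christianson and Muckerman [CMu] proved a local smoothing estimate for a class of small conformal perturbations of these surfaces.
- For infinitely degenerate unstable trapping, Christianson [Ch] proved the resolvent bound $O(\lambda^\epsilon)$ on warped products of "0-Gevrey" class. He asked whether the $\epsilon$ can be removed from the underlying microlocal estimate.
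- Outside two convex obstacles with positive curvature, the resolvent is $O(\lambda^{-1}\log\lambda)$ [Bu]. Ikawa [Ik] showed that resonances can approach the real axis when the curvature vanishes at the closest points. The bound $O(\lambda)$ is known for a class of obstacles with parabolic trapping [CSGS].

### 1.2. Setting

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge2$ with compact, possibly empty, boundary. We assume that $M$ is asymptotically conic. This means that there is a smooth proper function $z:M\to[1,\infty)$, constant near $\partial M$, such that $\{z\ge R_0\}=[R_0,\infty)\times Y$ and, on this set,
$$g=dz^2+z^2h(z),\qquad \partial_z^k(h(z)-h_\infty)=O(z^{-\delta-k})\ \text{ in }C^\infty(Y)\quad(k\ge0).$$
Here $0<\delta<1$, and $(Y,h_\infty)$ is a closed Riemannian manifold, possibly disconnected.

Let $P=-\Delta_g$ with Dirichlet conditions, and let $D=\sqrt P$. We write $\|\cdot\|_A$ for the $L^2(A)$ norm. For solutions of $u_{tt}+Pu=0$ with data in $H_0^1\times L^2$, put
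$$E[u]=\|u_t\|^2+\|\nabla u\|^2,\qquad \|u\|_{LE^1}^2=\sup_{j\ge0}2^{-j}\int_{\mathbb R}\int_{2^j\le z<2^{j+1}}e(u)\,dV\,dt,$$
where $e(u)=|u_t|^2+|\nabla u|^2+z^{-2}|u|^2$.

We say that $M$ **has loss $\Lambda$** if the following hold.

- **(R)** For every $\chi\in C_c^\infty(M)$, all large $\lambda$ and all $0<\epsilon\le1$,
$$\|\chi(P-\lambda^2\pm i\epsilon)^{-1}\chi\|\le C_\chi\,\Lambda(\lambda)/\lambda .$$
- **(LE)** If $n\ge3$, then $\|u\|_{LE^1}^2\le C\,E[\Lambda(D)^{1/2}u]$.

The loss is **sharp** if neither (R) nor, for $n\ge3$, (LE) holds with any function that is $o(\Lambda)$ at infinity.

For a compact set $\Sigma$ we also consider a lossless estimate with the endpoint weight.

- **(W$_m$)** If $n\ge3$, then for every compact $\Omega$ and all $0<\rho<1$,
$$\int_{\mathbb R}\int_{\Omega\cap\{\operatorname{dist}(\cdot,\Sigma)\ge\rho\}}\big(|u_t|^2+|\nabla u|^2\big)\,dV\,dt\le C_\Omega\,\rho^{1-m}E[u].$$

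### 1.3. New results

**Theorem A.** *Suppose that $\partial M=\emptyset$. Suppose that every bounded nonconstant geodesic $\mathbb R\to M$ lies in a compact embedded totally geodesic submanifold $\Sigma$ without boundary, where $1\le\dim\Sigma<n$. Let $r=\operatorname{dist}(\cdot,\Sigma)$. Let $\sec$ denote the sectional curvatures of the planes containing $\nabla r$. The conditions below are imposed only for small $r>0$.*

1. *If $\sec\le-cr^{2m-2}$ for an integer $m\ge2$, then $M$ has loss $\langle\lambda\rangle^{\frac{m-1}{m+1}}$ and (W$_m$) holds. If also $\sec\ge-Cr^{2m-2}$, then this loss is sharp, and $\rho^{1-m}$ cannot be replaced by $o(\rho^{1-m})$.*
2. *If $\sec<0$, then $M$ has loss $\langle\lambda\rangle^{1+\epsilon}$ for every $\epsilon>0$.*
3. *If $-\sec\approx r^{-q}e^{-r^{-p}}$ with $p>0$ and $q\in\mathbb R$, then $M$ has loss*
$$\Lambda(\lambda)=\langle\lambda\rangle\,\big(\log(2+\lambda)\big)^{1-2/p}.$$
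*For every $p$ and $n$ there is such a manifold on which this loss is sharp.*

Part 1 applies to every asymptotically conic metric $dx^2+h(x)$ on $\mathbb R\times\Sigma$ such that $x\partial_xh>0$ for $x\neq0$ and $h(x)=h(0)+x^{2m}k(x)$ with $k$ smooth and $k(0)>0$. Indeed, convexity of $x^2$ confines bounded geodesics to $x=0$. The tensors $h(0)$ and $k$ are otherwise arbitrary. This class includes (1.1), and §5.3 recovers (1.2) in its angular form.

On the examples in part 3, the cut-off resolvent is bounded at high frequency if and only if $p\le2$. For $p>2$, the loss of half a derivative suggested by letting $m\to\infty$ in (1.2) is not enough.

Next let $M$ be the exterior of two disjoint smooth compact convex bodies $O_\pm\subset\mathbb R^n$. After scaling, choose Euclidean coordinates $(y,s)\in\mathbb R^{n-1}\times\mathbb R$ in which $(0,\pm1)$ are closest points. Near these points $\partial O_\pm=\{\pm s=1+\varphi_\pm(y)\}$. Put $\varphi=\varphi_++\varphi_-$ and $\Sigma=\{0\}\times[-1,1]$.

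**Theorem B.** *Let $m\ge2$ be an integer. Suppose that $\nabla^2\varphi_\pm(0)=0$, and that $\varphi_\pm(y)>0$ and $\varphi(y)\ge c|y|^{2m}$ for small $y\ne0$. Then $M$ has loss $\langle\lambda\rangle^{\frac{m-1}{m+1}}$ and (W$_m$) holds. In particular, the cut-off resolvent is $O(\lambda^{-2/(m+1)})$. If also $\varphi(y)\le C|y|^{2m}$, these estimates are sharp as in Theorem A(1).*

Both theorems come from one criterion. Let $\Sigma\subset M$ be a nonempty compact set with empty interior. The global hypothesis is that one of the following holds.

- **(Ga)** $\partial M=\emptyset$, and every bounded nonconstant geodesic $\mathbb R\to M$ lies in $\Sigma$.
- **(Gb)** For every neighbourhood $V$ of $\Sigma$ there is $\phi\in C^\infty(M)$ with $\nabla^2\phi\ge0$ on $M$, $\nabla^2\phi>0$ outside $V$, and $\partial_\nu\phi\ge0$ on $\partial M$. Here $\nu$ is the unit normal pointing into $M$.

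The local hypothesis concerns a smooth vector field $X$ on a neighbourhood $U$ of $\Sigma$, tangent to $\partial M$ and vanishing exactly on $\Sigma$. Put $r=|X|$ and $\Pi=\mathcal L_Xg$. For tangent vectors $\xi$ over $U\setminus\Sigma$ and for $\lambda\ge3$, we require
$$\Pi(\xi,\xi)\ge c\big(r^{-2}\langle X,\xi\rangle^2+\psi(r)|\xi|^2\big), \tag{L1}$$
$$|\mathcal L_X\Pi(\xi,\xi)|\le CK(\lambda)\big(\Pi(\xi,\xi)+\lambda^{-2}|\xi|^2\big). \tag{L2}$$
Here $\psi>0$ is continuous on $(0,\infty)$, and $\psi(r)/r^{2m}$ is nondecreasing for some real $m>1$. The function $K$ is continuous, with $1\le K(\lambda)\le\lambda$.

**Theorem C.** *Under these hypotheses, define $\ell=\ell(\lambda)$ by $\lambda^2\ell^2\psi(\ell)=1$. Then $M$ has loss*
$$\Lambda(\lambda)=\lambda\,K(\lambda)\,\ell(\lambda)^2,$$
*extended as a constant to $\lambda\le3$. If $K=1$, $\psi=r^{2m}$ and $r\approx\operatorname{dist}(\cdot,\Sigma)$, then (W$_m$) holds.*

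### 1.4. Method and quoted results

The proof does not separate variables. We commute $P$ with truncated Hilbert transforms along the flow of $X$. This is a local, multiscale version of the weakly conjugate operator method [BKM], in the energy form of Mourre theory [Ge]. Section 3 uses the principle that nothing is lost away from the trapping; compare [DV]. Section 4 uses the multiplier of [MS] and adapts the low-frequency argument of [BCMP].

We quote three results.

- **(F1)** Kato's smoothing theorem [Ka]. For bounded $\Gamma$,
$$\int_{\mathbb R}\|\Gamma e^{itD}h\|^2dt\le2\pi\sup_I\frac{\|\Gamma 1_I(D)\|^2}{|I|}\,\|h\|^2,$$
where $I$ ranges over bounded intervals. Since $\|\Gamma1_I(D)\|^2=\|\Gamma1_I(D)\Gamma^*\|$ is subadditive, we may subdivide $I$ as finely as we like.
- **(F2)** The limiting absorption bound [IS, Theorem 1.7]. For $\chi\in C_c^\infty(M)$, the operator $\chi(P-\tau\pm i\epsilon)^{-1}\chi$ is bounded uniformly for $0<\epsilon<1$ and $\tau$ in a compact subset of $(0,\infty)$.
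- **(F3)** The semiclassical elliptic and propagation estimates [DZ, Theorems E.33 and E.47]. With a microlocal partition of unity they give the following. Let $\partial M=\emptyset$ and $\theta,\theta_1\in C_c^\infty(M)$. Suppose that every unit-speed geodesic through $\operatorname{supp}\theta$ meets $\{\theta_1\ne0\}$ at some positive or negative time. Then, for some $\theta_2\in C_c^\infty(M)$ and all large $\lambda$,
$$\|\theta u\|\lesssim\|\theta_1u\|+\lambda^{-1}\|\theta_2(P-\lambda^2)u\|+\lambda^{-1}\|\theta_2u\|.$$

Throughout, $\vartheta\in C_c^\infty((-2,2))$ satisfies $0\le\vartheta\le1$ and equals $1$ on $[-1,1]$.

## 2. The estimate near $\Sigma$

In §§2–3, $\lambda$ is large. Since $\psi(r)\lesssim r^{2m}$ for $r\le1$,
$$\ell\to0,\qquad \ell^2\gtrsim\lambda^{-2/(m+1)}\ge\lambda^{-1}. \tag{2.1}$$
By (L1) and continuity, $\Pi\ge0$ and $\operatorname{div}X=\frac12\operatorname{tr}\Pi\ge c/2$ on $U$.

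Shrink $U$ and fix $r_0>0$ so that $\{r\le16r_0\}$ is compact in $U$. Cut $X$ off outside a neighbourhood of this set. Replace $r$ by $\min(r,16r_0)$, extended as a constant to $M$. Then $r$ is Lipschitz and $|Xr|\lesssim r$. Hence, for some $t_0\in(0,1]$, the flow $\Phi_t$ of $X$ satisfies
$$r/2\le r\circ\Phi_t\le2r\qquad(|t|\le t_0). \tag{2.2}$$

Let $T_tw=(\operatorname{Jac}\Phi_t)^{1/2}\,w\circ\Phi_t$. This is a unitary group with generator $B=X+\frac12\operatorname{div}X$. Both $T_t$ and $B$ preserve the space $\mathcal D$ of smooth compactly supported functions that vanish on $\partial M$. Define
$$H_\sigma=\int_0^\sigma k_\sigma(s)(T_s-T_{-s})\,ds,\qquad k_\sigma(s)=\frac1s-\frac1\sigma .$$
The integrals $\int_0^\sigma k_\sigma(s)\sin(as)\,ds$ are bounded uniformly in $a$ and $\sigma$. So $\|H_\sigma\|\le C$ by the spectral theorem.

**Proposition 2.1.** *Let $v\in\mathcal D$ be supported in $\{r\le4r_0\}$. Put $F=(P-\lambda^2)v$ and*
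$$\mathcal A=\sup_{0<\sigma\le t_0}|\langle F,H_\sigma v\rangle|+\lambda^{-2}\|F\|^2 .$$
*Then $\|v\|^2\lesssim K\ell^2\mathcal A$. If $K=1$ and $\psi=r^{2m}$, then also $\|v\|^2_{r\ge\rho}\lesssim\lambda^{-1}\rho^{1-m}\mathcal A$ for $0<\rho<1$.*

*Proof.* Pairing the equation with $v$ gives
$$\lambda^{-2}\|\nabla v\|^2\lesssim\|v\|^2+\lambda^{-2}\mathcal A. \tag{2.3}$$

**Step 1: commutators.** Define Hermitian forms on $\mathcal D$ by
$$b(w,w')=\langle(P-\lambda^2)w,w'\rangle,\qquad Q=b(B\cdot,\cdot)+b(\cdot,B\cdot),\qquad Q_1=Q(B\cdot,\cdot)+Q(\cdot,B\cdot).$$
We write $Q(w)=Q(w,w)$.

Consider a form $\int A(dw,d\bar w')+Ww\bar w'$, where $A$ is a symmetric contravariant tensor. Integration by parts shows that the operation above replaces $A$ by $-\mathcal L_XA$, and $W$ by $-XW-\frac12\operatorname{div}(A\,d\operatorname{div}X)$. There are no boundary terms, because $X$ is tangent to $\partial M$ and $w,w'$ vanish there. Therefore
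$$Q(w)=\int\Pi(\nabla w,\nabla\bar w)+W_0|w|^2,$$
$$Q_1(w)=\int(2\Pi g^{-1}\Pi-\mathcal L_X\Pi)(\nabla w,\nabla\bar w)+W_1|w|^2,$$
where $W_0,W_1$ are bounded and independent of $\lambda$.

On functions supported in $\{r\le8r_0\}$, the form
$$Q_+(w)=\int\Pi(\nabla w,\nabla\bar w)+\lambda^{-2}|\nabla w|^2+|w|^2$$
is positive. By (L2) and polarization, such functions satisfy
$$|Q_1(w,w')|\le CK\,Q_+(w)^{1/2}Q_+(w')^{1/2}. \tag{2.4}$$

**Step 2: averages along the flow.** Let $\sigma_0=c_0/K$, where $c_0\le t_0$ is a small constant. Put
$$v_\sigma=\int_0^\sigma T_tv\,dt,\qquad S=\sup_{0<|\sigma|\le\sigma_0}|\sigma|^{-1}Q_+(v_\sigma)<\infty .$$
We claim that
$$S\lesssim\mathcal A+\sigma_0\|v\|^2. \tag{2.5}$$

Fix $0<\sigma\le\sigma_0$ and set $y_s(t)=Q(T_tv,T_{t-s}v)$. Then $y_s'(t)=Q_1(T_tv,T_{t-s}v)$ and
$$Q(v_\sigma)=2\operatorname{Re}\int_0^\sigma\!\int_s^\sigma y_s(t)\,dt\,ds.$$
Since $y_s(t)=\frac d{dt}b(T_tv,T_{t-s}v)$, we also have
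$$\operatorname{Re}\int_0^sy_s(t)\,dt=\operatorname{Re}\langle F,(T_s-T_{-s})v\rangle .$$
Integration by parts gives the identity
$$\frac1\sigma\int_s^\sigma y_s\,dt=k_\sigma(s)\int_0^sy_s\,dt+\int_s^\sigma\Big(1-\frac t\sigma\Big)y_s'\,dt+k_\sigma(s)\int_0^st\,y_s'\,dt.$$
Apply $2\operatorname{Re}\int_0^\sigma ds$ to obtain
$$\sigma^{-1}Q(v_\sigma)=2\operatorname{Re}\langle F,H_\sigma v\rangle+\mathcal E_1+\mathcal E_2. \tag{2.6}$$

Both errors can be written in terms of the averages $v_t$ alone. First,
$$\mathcal E_1=\iint_{[0,\sigma]^2}\Big(1-\frac{\max(t,t')}\sigma\Big)Q_1(T_tv,T_{t'}v)\,dt\,dt'=\frac1\sigma\int_0^\sigma Q_1(v_t)\,dt.$$
So $|\mathcal E_1|\le CK\sigma S$ by (2.4).

For $\mathcal E_2$, put $G(t,t')=Q_1(v_t,v_{-t'})$ on the triangle $\triangle=\{t,t'>0,\ t+t'<\sigma\}$. This smooth function vanishes on both axes, and $k_\sigma(t+t')$ vanishes on the hypotenuse. Integrating by parts in $t'$ and then in $t$,
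$$\begin{aligned}\mathcal E_2&=-2\operatorname{Re}\iint_\triangle t\,k_\sigma(t+t')\,\partial_t\partial_{t'}G=-2\operatorname{Re}\iint_\triangle\frac{t}{(t+t')^2}\,\partial_tG\\&=2\operatorname{Re}\Big[\iint_\triangle\frac{t'-t}{(t+t')^3}\,G-\int_0^\sigma\frac{\sigma-t'}{\sigma^2}\,G(\sigma-t',t')\,dt'\Big].\end{aligned}$$
By (2.4), $|G|\le CKS\sqrt{tt'}\le CKS(t+t')$. Hence all these integrals converge absolutely, and $|\mathcal E_2|\le CK\sigma S$.

Replacing $X$ by $-X$ changes the signs of $Q$ and $H_\sigma$ and leaves $Q_1$ unchanged. So (2.6) also holds with $Q(v_{-\sigma})$ on the left, with the same error bounds. Finally, (2.3) gives
$$Q_+(v_{\pm\sigma})\le Q(v_{\pm\sigma})+C\sigma^2(\|v\|^2+\lambda^{-2}\mathcal A).$$
Altogether $S\le C\mathcal A+Cc_0S+C\sigma_0\|v\|^2$. Fixing $c_0$ small proves (2.5).

**Step 3: the region $r\ge2\rho$.** Put $\mathcal R=(\lambda\ell)^{-2}\|v\|^2+\lambda^{-2}\mathcal A$. We claim that, for $\rho\ge\ell$ and $0<\sigma\le\sigma_0$,
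$$\|\sigma^{-1}v_\sigma\|^2_{r\ge2\rho}\lesssim\frac{S}{\sigma\lambda^2\psi(\rho)}+\mathcal R. \tag{2.7}$$

Let $p_t(w,w')=\langle\nabla T_{-t}w,\nabla T_{-t}w'\rangle$. After a change of variables, this is a local first-order form whose coefficients are smooth in $t$. Thus
$$|p_t(w,w')|+|\dot p_t(w,w')|\lesssim\int(|\nabla w|+|w|)(|\nabla w'|+|w'|).$$
For $w'\in H_0^1$ we have $p_t(T_tv,w')=\langle T_t(\lambda^2v+F),w'\rangle$. Integrating in $t$ and using $T_tv=\partial_tv_t$ gives
$$\lambda^2\langle v_\sigma,w'\rangle=p_\sigma(v_\sigma,w')-\int_0^\sigma\dot p_t(v_t,w')\,dt-\int_0^\sigma\langle T_tF,w'\rangle\,dt.$$

Take $w'=\omega^2v_\sigma$ with $\omega=1-\vartheta(r/\rho)$. For $0\le t\le\sigma$ we have $\|v_t\|\le\sigma\|v\|$, and (L1) gives $\|\nabla v_t\|_{r\ge\rho}^2\lesssim\sigma S/\psi(\rho)$. Since $|\nabla\omega|\lesssim\ell^{-1}$,
$$\lambda^2\|\omega v_\sigma\|^2\lesssim\frac{\sigma S}{\psi(\rho)}+\ell^{-2}\sigma^2\|v\|^2+\sigma\|F\|\,\|\omega v_\sigma\|.$$
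This implies (2.7).

**Step 4: the region $r\lesssim\rho$.** Let $w\in\mathcal D$ be supported in $\{r\le8r_0\}$. By (L1), $\|Xw\|^2_{r\le8\rho}\lesssim\rho^2Q_+(w)$. Use the identity $\int\theta(\operatorname{div}X)|w|^2=-\int X(\theta|w|^2)$ with $\theta=\vartheta(r/2\rho)$. Since $|X\theta|\lesssim1_{r\ge2\rho}$, it yields
$$\|w\|^2\lesssim\rho^2Q_+(w)+\|w\|_{r\ge2\rho}^2. \tag{2.8}$$
For $0<\sigma\le t_0$, (2.2) gives
$$\|(1-T_\sigma)w\|_{r\le4\rho}\le\sigma\|Bw\|_{r\le8\rho},\qquad\|(1-T_\sigma)w\|_{r>4\rho}\le2\|w\|_{r\ge2\rho}.$$
Together with (2.8), these show that
$$\|(1-T_\sigma)w\|^2\lesssim\sigma^2\rho^2Q_+(w)+\|w\|^2_{r\ge2\rho}. \tag{2.9}$$

**Step 5: summing over scales.** For $j\ge0$ put
$$\sigma_j=2^{-j}\sigma_0,\qquad\rho_j=2^{\frac j{m+1}}\ell,\qquad w_j=\sigma_j^{-1}v_{\sigma_j},\qquad a_j=2^{-j\frac{m-1}{m+1}}\,\frac{\ell^2S}{\sigma_0}+\mathcal R.$$
We have $Q_+(w_j)\le S/\sigma_j$ and $\lambda^2\psi(\rho_j)\ge2^{2mj/(m+1)}\ell^{-2}$. Hence (2.7)–(2.9) give
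$$\|w_j\|^2_{r\ge2\rho_j}+\|(1-T_{\sigma_j})w_j\|^2\lesssim a_j,\qquad\|w_0\|^2\lesssim a_0. \tag{2.10}$$
Now $w_{j-1}=\frac12(1+T_{\sigma_j})w_j$. By the parallelogram law,
$$\|w_j\|^2-\|w_{j-1}\|^2=\tfrac14\|(1-T_{\sigma_j})w_j\|^2=\|w_j-w_{j-1}\|^2 .$$

Choose $J$ with $\lambda^2\le2^J<2\lambda^2$. By (2.3), $\|v-w_J\|^2\le\sigma_J^2\|Bv\|^2\lesssim\mathcal R$. Using $m>1$, (2.5) and (2.1),
$$\|v\|^2\lesssim\sum_{j=0}^Ja_j\lesssim K\ell^2\mathcal A+\big(\ell^2+\lambda^{-1}\log\lambda\big)\|v\|^2 .$$
Absorbing the last term proves the first assertion.

Now let $K=1$ and $\psi=r^{2m}$. Then $\ell^{m+1}=\lambda^{-1}$, and the first assertion gives $S\lesssim\mathcal A$ and $\mathcal R\lesssim\lambda^{-2}\mathcal A$. Thus $a_j\lesssim(\lambda^{-1}\rho_j^{1-m}+\lambda^{-2})\mathcal A$.

For $\rho<2\ell$, the second assertion follows from the first. Otherwise choose $j\le J$ with $2\rho_j\le\rho<2\rho_{j+1}$. Write $v=w_j+\sum_{j<i\le J}(w_i-w_{i-1})+(v-w_J)$. By (2.10),
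$$\|v\|_{r\ge\rho}^2\lesssim\Big(\sum_{i=j}^Ja_i^{1/2}\Big)^2\lesssim\big(\lambda^{-1}\rho^{1-m}+\lambda^{-2}\log^2\lambda\big)\mathcal A\lesssim\lambda^{-1}\rho^{1-m}\mathcal A.\qquad\square$$

## 3. The global high-frequency estimate

**Proposition 3.1.** *Fix a compact set $\Omega$. Let $u\in\operatorname{Dom}P$ be smooth, with $(P-\lambda^2)u=f+f_1$, where $\operatorname{supp}f\subset\Omega$ and $\|f_1\|\le\|u\|$. Put*
$$\mathcal N=\|z^{-3/2}u\|,\qquad\mathcal F=\|f\|\,\mathcal N+\lambda^{-1}\|f\|^2+\|f_1\|\,\|u\|.$$
*Then, for large $\lambda$,*
$$\mathcal N^2\lesssim K\ell^2\mathcal F. \tag{3.1}$$
*Under the additional hypotheses of Theorem C, for $0<\rho<1$,*
$$\int_{\Omega\cap\{\operatorname{dist}(\cdot,\Sigma)\ge\rho\}}|\nabla u|^2+\lambda^2|u|^2\lesssim\rho^{1-m}\lambda\mathcal F. \tag{3.2}$$

*Proof.* Put $\mathcal G=\lambda\mathcal F+\mathcal N^2$. Let $\omega$ be real, with $|\omega|+|\nabla\omega|+|\Delta\omega|\lesssim z^{-3}$. Pairing the equation with $\omega u$ gives
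$$\Big|\int\omega\,(|\nabla u|^2-\lambda^2|u|^2)\Big|\lesssim\mathcal F+\mathcal N^2. \tag{3.3}$$
In particular $\|\nabla u\|_\Omega^2\lesssim\lambda^2\mathcal N^2+\mathcal F$. Pairing with $u$ gives $\|\nabla u\|^2\lesssim\lambda^2\|u\|^2+\mathcal F$. These two bounds imply
$$\int|f+f_1|\,(|\nabla u|+|u|)\lesssim\lambda\mathcal F.$$

Rellich's identity for a vector field $Z$ reads
$$2\operatorname{Re}\big\langle f+f_1,(Z+\tfrac12\operatorname{div}Z)u\big\rangle=\int_M\Big(\mathcal L_Zg(\nabla u,\nabla\bar u)-\tfrac12(\Delta\operatorname{div}Z)|u|^2\Big)+\int_{\partial M}\langle Z,\nu\rangle|\partial_\nu u|^2 .$$
Suppose that $Z$ and its derivatives are bounded, that $\Delta\operatorname{div}Z=O(z^{-3})$, and that $\langle Z,\nu\rangle\ge0$. A cutoff at infinity justifies the identity, and we obtain
$$\int\mathcal L_Zg(\nabla u,\nabla\bar u)\le C\mathcal G. \tag{3.4}$$

**Away from $\Sigma$.** We claim that, for every open neighbourhood $V$ of $\Sigma$,
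$$\int_{M\setminus V}z^{-3}\big(|\nabla u|^2+\lambda^2|u|^2\big)\lesssim\mathcal G. \tag{3.5}$$

Fix $R$ large. Take $Z=\zeta(z)\partial_z$, where $\zeta$ is nondecreasing, $\zeta=0$ for $z\le R$, and $\zeta=1-1/z$ for $z\ge2R$. Then
$$\mathcal L_Zg=2\zeta'dz^2+\zeta\,\partial_z(z^2h).$$
This is nonnegative everywhere and is $\gtrsim z^{-2}g$ for $z\ge2R$. So (3.4) and (3.3) bound the part of (3.5) over $\{z\ge3R\}$.

It remains to treat compact subsets of $M\setminus\Sigma$.

- Under (Ga), every geodesic through such a set reaches $\{z>3R\}$. By compactness, (F3) applies with $\theta_1$ supported in $\{z>3R\}$. This bounds $\lambda u$, and (3.3) then bounds $\nabla u$.
- Under (Gb), use (3.4) with $Z=\vartheta(z/3R)\nabla\phi$. The terms in $\{z\ge3R\}$ are already controlled. This bounds $\nabla u$, and (3.3) then bounds $\lambda u$.

This proves (3.5).

**Near $\Sigma$.** Let $\theta\ge0$ be smooth, equal to $1$ on $\{r\le2r_0\}$, and supported in $\{r<4r_0\}$. Apply Proposition 2.1 to $v=\theta u$, for which $F=\theta(f+f_1)+[P,\theta]u$.

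We have $|\langle\theta(f+f_1),H_\sigma v\rangle|\lesssim\mathcal F$. The commutator $[P,\theta]u$ is supported in $\{r\ge2r_0\}$, and its norm is $O(\mathcal G^{1/2})$ by (3.5). On that set, (2.2) shows that $H_\sigma v=H_\sigma(1_{r\ge r_0}v)$. The latter function has norm $O(\lambda^{-1}\mathcal G^{1/2})$, again by (3.5). Also $\|F\|^2\lesssim\mathcal G$.

Therefore $\mathcal A\lesssim\lambda^{-1}\mathcal G$. By Proposition 2.1, (3.5) and (2.1),
$$\mathcal N^2\lesssim K\ell^2\lambda^{-1}\mathcal G=K\ell^2\mathcal F+K\ell^2\lambda^{-1}\mathcal N^2 .$$
Since $K\le\lambda$ and $\ell\to0$, this gives (3.1). It follows that $\mathcal G\lesssim\lambda\mathcal F$ and $\mathcal A\lesssim\mathcal F$.

The bound for $\lambda^2|u|^2$ in (3.2) now follows from Proposition 2.1 and (3.5). For the gradient with $\rho\le\ell$, use $\|\nabla u\|_\Omega^2\lesssim\lambda^2\mathcal N^2+\mathcal F\lesssim\ell^{1-m}\lambda\mathcal F$.

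For $\rho>\ell$, take a cutoff $\omega$ that equals $1$ on the domain of integration, is supported in a fixed compact set at distance at least $\rho/2$ from $\Sigma$, and satisfies $|\nabla\omega|\lesssim\rho^{-1}\le\lambda$. Pairing the equation with $\omega^2u$ gives $\|\omega\nabla u\|^2\lesssim\lambda^2\|u\|^2_{\operatorname{supp}\omega}+\mathcal F$, which completes (3.2). $\square$

## 4. Proof of Theorem C

For $f\in C_c^\infty(M)$ supported in $\Omega$, let $u=(P-\lambda^2\pm i\epsilon)^{-1}f$ and $f_1=\mp i\epsilon u$. Then
$$\|f_1\|\,\|u\|=|\operatorname{Im}\langle f,u\rangle|\lesssim\|f\|\,\mathcal N.$$
So (3.1) and (2.1) give $\mathcal N\lesssim K\ell^2\|f\|$. This is (R).

Now let $n\ge3$. The radial Hardy inequality on the ends and the Poincaré inequality on a connected compact set give $\|z^{-1}w\|\lesssim\|\nabla w\|$ for $w\in H_0^1$. By density, we may assume that the Cauchy data have compact spectral support.

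**Lemma 4.1.** *There is a compact set $\Omega$ such that, uniformly over bounded time intervals $I$,*
$$\|u\|_{LE^1(I)}^2\lesssim E[u]+\int_I\|u_t\|_\Omega^2\,dt.$$

*Proof.* Let $L_j$ be the $j$th term in the definition of $\|u\|^2_{LE^1(I)}$, and let $L=\sup_jL_j<\infty$. Let $Z$ vanish near $\partial M$ and let $\beta$ be real. The multiplier $Zu+\beta u$ gives
$$\begin{aligned}&\int_I\!\int(\tfrac12\operatorname{div}Z-\beta)(|u_t|^2-|\nabla u|^2)+\tfrac12\mathcal L_Zg(\nabla u,\nabla\bar u)-\tfrac12(\Delta\beta)|u|^2\\&\qquad=-\operatorname{Re}\langle u_t,Zu+\beta u\rangle\Big|_{\partial I}.\end{aligned} \tag{4.1}$$

First let $R=2^j\ge2R_0$, $\theta=1-\vartheta(z/R_0)$ and $\zeta=z/(z+R)$. Take $Z=\theta\zeta\partial_z$ and $\beta=\theta\frac{n-1}{2(z+R)}$. The right side of (4.1) is $O(E[u])$. The integrand on the left equals
$$\begin{aligned}\theta\Big[&\frac{\zeta'}2\big(|u_t|^2+|\partial_zu|^2\big)+\Big(\frac\zeta z-\frac{\zeta'}2\Big)\big(|\nabla u|^2-|\partial_zu|^2\big)\\&+\frac{n-1}4\Big(\frac{n-1}{z(z+R)^2}-\frac2{(z+R)^3}\Big)|u|^2\Big]+O\Big(\frac{z^{-\delta}}{z+R}\Big)e(u).\end{aligned}$$
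The bracket is nonnegative, and it is $\gtrsim R^{-1}e(u)$ for $R\le z\le2R$. Summing the error over dyadic regions gives
$$L_j\lesssim E[u]+2^{-j\delta}L. \tag{4.2}$$

Next let $\gamma=1-\delta/2$. Since $0<\gamma<n-2$, there is $R_1$ such that $-\Delta z^{-\gamma}\gtrsim z^{-\gamma-2}$ for $z\ge R_1$. Let $w=\Theta(z^{-\gamma})$, where $\Theta$ is smooth, concave and nondecreasing, equals the identity near $0$, and is constant on $[R_1^{-\gamma},\infty)$. Then $w\approx z^{-\gamma}$ and $-\Delta w\ge0$ on $M$. Moreover $-\Delta w\gtrsim z^{-\gamma-2}$ outside a fixed compact set.

Use (4.1) with $Z=0$ and $\beta=w\,\vartheta(2^{-J}z)$. Derivatives of the cutoff contribute $O(2^{J\delta/2}L_J)$. The Poincaré inequality supplies the missing $|u|^2$ term on the fixed compact set. Since $z^{-\gamma}\ge z^{-1}$, we get
$$\sup_{j<J}L_j\le C\,2^{J\delta/2}L_J+C_J\Big(E[u]+\int_I\|u_t\|^2_{z\le2^{J+1}}\,dt\Big).$$
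Combining this with (4.2) bounds $L$ by $C2^{-J\delta/2}L$ plus the desired terms. Fix $J$ large. $\square$

**Low frequencies.** Let $C_I<\infty$ be the best constant in $\|u\|^2_{LE^1(I)}\le C_IE[u]$ for data in the range of $1_{[0,\lambda_1]}(D)$. If $u$ is such a solution, so is $u_t$, and $E[u_t]\le\lambda_1^2E[u]$. Since $\int_I\|u_t\|_\Omega^2\,dt\lesssim\|u_t\|_{LE^1(I)}^2$, Lemma 4.1 gives $C_I\le C+C\lambda_1^2C_I$. We fix $\lambda_1$ small. Then $C_I$ is bounded independently of $I$.

**Other frequencies.** Let $I=[\lambda,\lambda+\eta]$ with $\lambda\ge\lambda_1$ and $\eta\le\min(\lambda,1/(3\lambda))$. We claim that
$$\|1_\Omega1_I(D)\|^2\lesssim\Lambda(\lambda)\,|I|. \tag{4.3}$$
For bounded $\lambda$, this follows from (F2) and Stone's formula. For large $\lambda$, apply (3.1) to $u\in\operatorname{Ran}1_I(D)$ with $f=0$. In this case $\|f_1\|\le3\lambda\eta\|u\|$, so $\mathcal F\le3\lambda|I|\,\|u\|^2$, and (4.3) follows.

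Apply (F1) with $\Gamma=1_\Omega\Lambda(D)^{-1/2}1_{[\lambda_1,\infty)}(D)$ to the two half-waves of $u_t$. For solutions with frequencies at least $\lambda_1$, this gives
$$\int_{\mathbb R}\|u_t\|_\Omega^2\,dt\lesssim E[\Lambda(D)^{1/2}u].$$
Since $\Lambda\gtrsim1$, Lemma 4.1 and the low-frequency bound prove (LE).

For (W$_m$), bounded frequencies are covered by (LE). For frequencies above a large $\lambda_0$, take
$$\Gamma=1_{\Omega\cap\{\operatorname{dist}(\cdot,\Sigma)\ge\rho\}}\,(1,\nabla D^{-1})\,1_{[\lambda_0,\infty)}(D).$$
Then (3.2) gives $\|\Gamma1_I(D)\|^2\lesssim\rho^{1-m}|I|$, and (F1) applies. This proves Theorem C. $\square$

## 5. The upper bounds in Theorems A and B

On an interval of length $L$, Taylor's theorem and the equivalence of norms on polynomials of degree less than $k$ give
$$L^i\sup|F^{(i)}|\le C_k\big(\sup|F|+L^k\sup|F^{(k)}|\big),\qquad i<k. \tag{5.1}$$

### 5.1. Totally geodesic trapping

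Hypothesis (Ga) is assumed. Take $X=\frac12\nabla r^2$, so that $|X|=r$. Its flow is dilation by $e^t$ in the normal bundle of $\Sigma$.

Let $\gamma$ be a unit-speed geodesic leaving $\Sigma$ normally, and let $\xi$ be a unit vector at $\gamma(r)$. Transporting $\xi$ by the flow gives a Jacobi field $J$ along $\gamma$ with $J(r)=\xi$. The vector $a=J(0)$ is tangent to $\Sigma$. The vector $b=J'(0)$ is normal, because $\Sigma$ is totally geodesic. With $j=|J|^2$ we have $(\Phi_t^*g)(\xi,\xi)=j(e^tr)$. Hence
$$j'(0)=0,\qquad\Pi(\xi,\xi)=rj'(r),\qquad\mathcal L_X\Pi(\xi,\xi)=rj'(r)+r^2j''(r).$$

For small $r$, the Jacobi equation gives $|J(s)|\approx|a|+s|b|$ on $[0,r]$. Thus $|a|+r|b|\approx1$, $|J|\approx1$ on $[r/2,r]$, and $|j^{(k)}|\le C_kr^{-2}$.

Let $\kappa(s)>0$ be the minimum of $-\sec$ at distance $s$ from $\Sigma$, and let $\alpha=\langle\xi,\nabla r\rangle$. The component of $J(s)$ along $\gamma'$ is $\alpha s/r$, so $|J'|^2\ge\alpha^2/r^2$. For small $r$ it follows that
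$$j''\ge2|J'|^2+2\kappa\,\big(|J|^2-\alpha^2s^2/r^2\big)\ge|J'|^2+2\kappa|J|^2 .$$
Consequently
$$\Pi(\xi,\xi)\ge r\int_0^r|J'|^2ds+c\,r\int_{r/2}^r\kappa\,ds\ge\alpha^2+c\,r\int_{r/2}^r\kappa\,ds. \tag{5.2}$$
Since $j$ is convex, $0\le j-j(0)\le\Pi(\xi,\xi)$ on $[0,r]$. Apply (5.1) to $j-j(0)$ on $[(1-t)r,r]$, where $0<t\le1$. This gives
$$r^2|j''(r)|\le C_kt^{-2}\big(\Pi(\xi,\xi)+t^kr^{k-2}\big). \tag{5.3}$$

*Part 1.* By (5.2), (L1) holds with $\psi=r^{2m}$. By (5.3) with $t=1$ and $k=2m+2$, (L2) holds with $K=1$. Thus $\ell=\lambda^{-1/(m+1)}$ and $\Lambda=\lambda^{(m-1)/(m+1)}$.

*Part 2.* Fix a small $r_1$. For $r\le r_1$ put
$$\psi(r)=r^4\min_{r\le s\le r_1}s^{-3}\int_{s/2}^s\kappa,$$
and extend $\psi/r^4$ as a constant. Then (L1) holds, with $m=2$. By (5.3) with $t=\lambda^{-2/k}$, (L2) holds with $K=\lambda^{4/k}$ for every $k\ge4$. Thus $\Lambda\lesssim\lambda^{1+4/k}$.

*Part 3.* Here (5.2) gives $\Pi(\xi,\xi)\gtrsim r^{p+2}\kappa(r)$. So we may take $\psi=r^4e^{-2r^{-p}}$, and then $\ell\approx(\log\lambda)^{-1/p}$.

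The two-sided curvature bound gives $|J''|\lesssim\kappa(r)$ on $[0,r]$. With (5.2), this yields $r^2|J'(r)|^2\lesssim\Pi(\xi,\xi)+r^4\kappa(r)^2$. Hence
$$r^2|j''(r)|\lesssim\Pi(\xi,\xi)+r^2\kappa(r).$$
If $r^{-p}\le3\log\lambda$, then $r^2\kappa(r)\lesssim(\log\lambda)\,\Pi(\xi,\xi)$. Otherwise $r^2\kappa(r)\lesssim e^{-\frac23r^{-p}}\le\lambda^{-2}$. So (L2) holds with $K=\log\lambda$, and $\Lambda\approx\lambda(\log\lambda)^{1-2/p}$.

### 5.2. Two convex obstacles

**Hypothesis (Gb).** The function $d=\operatorname{dist}(\cdot,\Sigma)$ is convex on $\mathbb R^n$ and $C^1$ off $\Sigma$. Let $e_+=(0,1)$ and $x\in\partial O_+\setminus\{e_+\}$. By convexity of $O_+$,
$$\partial_\nu d(x)=\frac{(x-e_+)\cdot\nu}{|x-e_+|}\ge0.$$
Equality would mean that the tangent plane at $x$ supports $O_+$ at $e_+$, so that it equals $\{s=1\}$. But that plane meets $O_+$ only at $e_+$. The same argument applies to $O_-$. Hence $\partial_\nu d>0$ on $\partial M\setminus\Sigma$.

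Given $V$, choose $\rho$ with $M\cap\{d\le3\rho\}\subset V$. Put $d_\epsilon=d*\eta_\epsilon+\epsilon|x|^2$, where $\eta_\epsilon\ge0$ is an even mollifier. Then $d_\epsilon\ge d$ and $\nabla^2d_\epsilon>0$. For small $\epsilon$ we have $d_\epsilon<2\rho$ on $\{d\le\rho\}$, and $\partial_\nu d_\epsilon>0$ on $\partial M\cap\{d\ge\rho\}$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,2\rho]$ and $\Theta'>0$ on $(2\rho,\infty)$. Then $\phi=\Theta(d_\epsilon)$ satisfies (Gb).

**The local hypotheses.** Near $\Sigma$, use coordinates $(y,\tau)$ with $0\le\tau\le1$, defined by
$$s=\tau(1+\varphi_+(y))-(1-\tau)(1+\varphi_-(y)).$$
In these coordinates let $X=y\cdot\partial_y$. It is tangent to $\partial M$, and $|X|\approx|y|\approx d$.

Convexity gives $X\varphi\ge\varphi$, and $0\le\varphi_\pm(ty)\le\varphi(y)$ for $0\le t\le1$. Applying (5.1) to $t\mapsto\varphi_\pm(ty)$ with $k=2m$ gives
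$$|X^i\varphi_\pm|\lesssim\varphi+|y|^{2m}\lesssim\varphi\qquad(i=0,1,2). \tag{5.4}$$

We also have
$$|\nabla X^i\varphi_\pm|\lesssim(|y|\varphi)^{1/2}\qquad(i=0,1,2). \tag{5.5}$$
To see this, let $G$ be either $\varphi$ or $C\varphi+X^i\varphi_\pm$ with $C$ large. Then $0\le G\lesssim\varphi\lesssim|y|^3$ and $\nabla^2G=O(|y|)$. Since $G\ge0$, Taylor's theorem gives $t|\nabla G(y)|\le G(y)+C|y|t^2$ for $0<t\le|y|$. Taking $t=c(\varphi/|y|)^{1/2}$ proves (5.5).

Now $g=|dy|^2+ds^2$, where
$$ds=(2+\varphi)\,d\tau+\alpha_0,\qquad d(X^is)=(X^i\varphi)\,d\tau+\alpha_i\quad(i=1,2).$$
By (5.5), $|\alpha_i|\lesssim(|y|\varphi)^{1/2}|dy|$ for $i=0,1,2$. Moreover,
$$\Pi=2|dy|^2+2\,ds\cdot d(Xs),\qquad\mathcal L_X\Pi=4|dy|^2+2\,d(Xs)^2+2\,ds\cdot d(X^2s).$$
For small $y$, (5.4) and the inequality $X\varphi\ge\varphi$ therefore give
$$\Pi\approx|dy|^2+\varphi\,d\tau^2,\qquad|\mathcal L_X\Pi|\lesssim\Pi .$$
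Finally, $|\langle X,\xi\rangle|\lesssim|y|\,|dy(\xi)|+\varphi|\xi|$, and $\varphi^2/|y|^2\lesssim\varphi$. Thus (L1) and (L2) hold with $\psi=r^{2m}$ and $K=1$, and Theorem C applies.

### 5.3. Recovering (1.2)

For the metric (1.1), $X=x\partial_x$ and $\Pi\ge2dx^2$. Let $\theta=\theta(x)$ be the cutoff from §3. Then (3.4) with $Z=\theta X$, together with (3.5), gives $\int\theta|\partial_xu|^2\lesssim\lambda\mathcal F$.

Suppose that $u$ lies in the space of spherical harmonics with eigenvalue $\mu^2\le\lambda^2/4$. By (3.3),
$$\tfrac34\lambda^2\int\theta|u|^2\le\int\theta|\partial_xu|^2+C\lambda\mathcal F.$$
With (3.5), this gives $\mathcal N^2\lesssim\lambda^{-1}\mathcal F$.

So on each space of spherical harmonics, §4 proves (LE) with $\Lambda=\langle\min(\lambda,\mu)\rangle^{(m-1)/(m+1)}$, uniformly in $\mu$. Summing over these spaces gives (1.2).

## 6. Sharpness

Let $\Lambda$ be one of the explicit losses in Theorem A(1), A(3) or B. It suffices to find a compact set $\Omega$, a sequence $\lambda\to\infty$, and nonzero functions $v\in\operatorname{Dom}P$ such that
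$$\|v\|\lesssim\|v\|_\Omega,\qquad\|(P-\lambda^2)v\|\lesssim\frac{\lambda}{\Lambda(\lambda)}\|v\|. \tag{6.1}$$

Indeed, let $\mathcal T$ be the best constant in $\int\|e^{itD}h\|_\Omega^2\,dt\le\mathcal T\|h\|^2$ on the range of $1_{[\lambda/2,2\lambda]}(D)$. Take $h=1_{[\lambda/2,2\lambda]}(D)v$. By (6.1), $\|(D-\lambda)v\|\lesssim\Lambda^{-1}\|v\|$, and hence $\|v-h\|=o(\|v\|)$. The function $w(t)=1_\Omega e^{it(D-\lambda)}h$ satisfies
$$\|v\|^2\lesssim\|w(0)\|^2\le\|w\|_{L^2_tL^2}\|w'\|_{L^2_tL^2}\le\mathcal T\,\|h\|\,\|(D-\lambda)h\|\lesssim\mathcal T\Lambda^{-1}\|v\|^2 .$$
Thus $\mathcal T\gtrsim\Lambda(\lambda)$.

If (LE) held with a loss $o(\Lambda)$, applying it to $e^{itD}D^{-1}h$ would give $\mathcal T=o(\Lambda(\lambda))$. By Stone's formula and (F1), so would (R) with a loss $o(\Lambda)$. Both are therefore impossible.

### 6.1. Finite degeneracy

Here $\ell=\lambda^{-1/(m+1)}$ and $\lambda/\Lambda\approx\ell^{-2}$.

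*Theorem A(1).* Identify a neighbourhood of $\Sigma$ with a disc bundle in its normal bundle. Let $g_0$ be the metric defined by the metric of $\Sigma$, the normal connection and the flat fibres. In the notation of §5.1, $g_0(\xi,\xi)=|a|^2+r^2|b|^2$.

Since $|\sec|\lesssim r^{2m-2}$, we have $J(r)=a+rb+O(r^{2m})$ in a parallel frame. So $g-g_0=O(r^{2m})$. By smoothness,
$$\Delta_g-\Delta_{g_0}=O(r^{2m})\partial^2+O(r^{2m-1})\partial .$$

Let $-\Delta_\Sigma\phi=\lambda^2\phi$. Extend $\phi$ to be constant on the fibres, and put $v=\vartheta(r/\ell)\phi$. For $g_0$, the fibres are totally geodesic and $r$ is constant along horizontal curves. Hence $(\Delta_{g_0}+\lambda^2)v=\phi\,\Delta_{\rm fibre}\vartheta(r/\ell)$. It follows that
$$\|(P-\lambda^2)v\|\lesssim(\ell^{-2}+\ell^{2m}\lambda^2+\ell^{2m-1}\lambda)\|v\|\lesssim\ell^{-2}\|v\|.$$

*Theorem B.* Take $v=\vartheta(|y|/\ell)\sin(k\pi\tau)$ between the obstacles, extended by zero, and let $\lambda=k\pi/2$ with $k\in\mathbb N$. Since $\varphi_\pm=O(|y|^{2m})$, in Euclidean coordinates we have
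$$|\nabla\tau|^2=\tfrac14+O(|y|^{2m}),\qquad\nabla_y\tau=O(|y|^{2m-1}),\qquad\Delta\tau=O(|y|^{2m-2}).$$
Thus $|(P-\lambda^2)v|\lesssim\ell^{-2}+\lambda^2\ell^{2m}+\lambda\ell^{2m-2}\lesssim\ell^{-2}$. The support of $v$ has volume $\approx\ell^{n-1}\approx\|v\|^2$, so (6.1) holds.

In both cases, a fixed fraction of the mass of $v$ lies at distance at least $\ell/2$ from $\Sigma$. The argument above therefore applies with $\Omega$ replaced by $\Omega\cap\{\operatorname{dist}(\cdot,\Sigma)\ge\ell/2\}$. Since $\Lambda\approx\ell^{1-m}$, the factor $\rho^{1-m}$ in (W$_m$) is sharp.

### 6.2. Exponentially flat trapping

Give $\mathbb R\times\mathbb S^{n-1}$ the metric $dx^2+a(x)^2d\sigma^2$. Here $a$ is smooth and even, $a'>0$ for $x>0$, $a=|x|$ for large $|x|$, and
$$w:=1-a^{-2}=e^{-|x|^{-p}}\quad\text{near }0.$$
The radial curvature is $-a''/a$, so Theorem A(3) applies with $q=2p+2$.

Let $\phi_\mu$ be a normalized spherical harmonic with eigenvalue $\mu^2\to\infty$. On functions $a^{-(n-1)/2}f(x)\phi_\mu$, the operator $P$ acts on $f\in L^2(\mathbb R)$ as
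$$-\partial_x^2+\mu^2-\mu^2w+V_1,\qquad V_1=\frac{(a^{(n-1)/2})''}{a^{(n-1)/2}}=O\big(\langle x\rangle^{-2}w^{1/2}\big).$$

Define $L$ by $\mu^2\int_0^L(L-x)w\,dx=\frac12$, and put $d=L^{p+1}$. By l'Hôpital's rule, the integral is $\approx d^2w(L)$. Hence
$$\mu^2w(L)\approx d^{-2},\qquad L\approx(\log\mu)^{-1/p}.$$

**The interval $[0,L]$.** Let $E_0$ be the lowest eigenvalue of $-\partial_x^2-\mu^2w$ on $[0,L]$ with $f'(0)=f(L)=0$. If $f(L)=0$, then $|f(x)|^2\le(L-x)\|f'\|^2$, and so $\mu^2\int_0^Lw|f|^2\le\frac12\|f'\|^2$. Thus $0<E_0\le(\pi/2L)^2$.

Let $f\ge0$ be the eigenfunction, normalized in $L^2(0,L)$. It is concave, so $f(x)\le|f'(L)|(L-x)$. Therefore
$$|f'(L)|=\int_0^L(E_0+\mu^2w)f\,dx\le E_0L^{1/2}+\tfrac12|f'(L)|.$$
This gives $|f'(L)|^2\lesssim L^{-3}$.

**The region $x\ge L$.** Extend $f$ to an even solution of $f''+Vf=0$ on $\mathbb R$, where $V=E_0+\mu^2w$. For $x\ge L$ we have $V\approx\mu^2w$. The Liouville transformation $y=V^{1/4}f$, $d\zeta=V^{1/2}dx$ gives
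$$y_{\zeta\zeta}+y=-V^{-3/4}(V^{-1/4})''\,y.$$
The coefficient on the right is integrable in $\zeta$, uniformly in $\mu$:
$$\int_L^\infty V^{-1/4}|(V^{-1/4})''|\,dx\lesssim\frac1\mu\int_L^\infty\Big(\frac{|w''|}{w^{3/2}}+\frac{w'^2}{w^{5/2}}\Big)dx\lesssim\frac1{\mu\,d\,w(L)^{1/2}}\lesssim1.$$
At $x=L$ we have $y=0$ and $y_\zeta^2\lesssim dL^{-3}$. Put $\mathcal I=dL^{-3}=L^{p-2}$. Gronwall's inequality gives $y^2+y_\zeta^2\lesssim\mathcal I$. Hence
$$f^2\lesssim\frac{\mathcal I}{\mu\sqrt w}\quad(x\ge L),\qquad f^2+\mu^{-2}f'^2\lesssim\frac{\mathcal I}\mu\quad(x\ge1).$$
Since $\int_L^1w^{-1/2}dx\approx d\,w(L)^{-1/2}$, we get $\int_L^1f^2dx\lesssim\mathcal Id^2=L^{3p}\lesssim1$.

**The test function.** Put $R=\mu/\mathcal I$, $\lambda^2=\mu^2+E_0$, and
$$v=a^{-(n-1)/2}\,\vartheta(x/R)\,f(x)\,\phi_\mu .$$
Then $\|v\|\approx\|v\|_{|x|\le1}\approx1$.

In $\|(P-\lambda^2)v\|^2$, derivatives of the cutoff contribute $O(\mu\mathcal I/R)=O(\mathcal I^2)$. The potential $V_1$ contributes $O(w(L)+\mathcal I/\mu)$. This is $o(\mathcal I^2)$, because $d$ and $\mathcal I$ are comparable to powers of $\log\mu$.

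Since $\mathcal I\approx(\log\lambda)^{2/p-1}\approx\lambda/\Lambda(\lambda)$, (6.1) holds. This completes the proofs of Theorems A and B. $\square$
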